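\documentclass[prl,floatfix,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Optimal Networks of Non-identical Kuramoto Oscillators\\ Reach Perfect Synchrony at Finite Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent In this letter we determine how much coupling a large network of non-identical Kuramoto oscillators needs for perfect synchrony. In the best designs known so far, the order parameter $r$ tends to one only as the coupling per node diverges. We prove that a finite coupling suffices, and that the exact threshold is four times the mean magnitude of the native frequencies. Above it, a tree of $N$ nodes with three hubs has a stable state with $r\ge 1-8/N$. Below it, the time average of $r$ is bounded away from one on every network, for almost every initial condition. Unweighted graphs of fixed mean degree can also reach $r\to1$, and for phase-cohesive states we obtain the optimal $r$ at every coupling above the locking threshold. Perfect synchrony does not require anti-correlated adjacent frequencies, but it does require hubs.
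\end{abstract}
\maketitle

How well a population of non-identical oscillators synchronizes depends on who is coupled to whom. By numerically rewiring networks with a fixed number of links, Brede \cite{Brede} arrived at two design rules: (i) neighbours should have anti-correlated native frequencies, and (ii) frequencies of large magnitude should sit on nodes of large degree. Much later work has supported and refined this picture, by numerical optimization \cite{Tanaka,Kelly}, by linearizing about the in-phase state \cite{Skardal}, by dimensional reduction \cite{Pinto} and with explicit coupling schemes \cite{Pando}. In these designs a link carries a force only across a phase difference between the very oscillators that are to be synchronized. Perfect synchrony then appears to need infinite coupling.

The furthest step has been made by Mikaberidze and Taylor \cite{MT,MMT}, who optimize weighted networks at a fixed coupling budget $b$ per node. From the ansatz that each frequency $\omega$ is paired with a frequency $\nu(\omega)$ of the opposite sign, they derive the best such network in the limit of many oscillators. At strong coupling its order parameter is
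\begin{align}
\label{MTlaw}
r\simeq1-\frac{\chi^3}{4b^2},\qquad \chi=2\int_0^\infty\frac{\omega\, g(\omega)\,d\omega}{[\omega-\nu(\omega)]^{1/3}},
\end{align}
where $g$ is the frequency density. They identify this network as the global optimum.

Here we show that one can do qualitatively better, and we find the limit of what is possible. The idea is to sacrifice a few oscillators as relays, across which the phase winds once around the circle. Oscillators of positive frequency then lead those of negative frequency by a full turn, so the two groups are in phase although the links carry large forces. The ingredients are familiar. Phase winding underlies twisted states of identical oscillators \cite{Wiley}, in whose study nodes are also replaced by groups of nodes \cite{Townsend}. Weights that realize prescribed phases were studied in Ref.~\cite{Menara}, and hubs are known to mediate remote synchronization \cite{Vlasov}. Perfect synchrony at finite coupling has been obtained by matching frequencies and phase lags in the interaction \cite{BK,Kundu}. We use no phase lags and take the frequencies as given.

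We consider the Kuramoto model \cite{Kuramoto}
\begin{align}
\label{Kuram}
\dot\phi_i=\omega_i+\sum_j w_{ij}\sin(\phi_j-\phi_i),\quad i=1,\dots,N,
\end{align}
with $w_{ij}=w_{ji}\ge0$, $w_{ii}=0$ and budget $b=N^{-1}\sum_{i,j}w_{ij}$. The setting of Ref.~\cite{Brede} is $w_{ij}=\sigma a_{ij}$, where $(a_{ij})$ is the adjacency matrix of a connected simple graph of mean degree $k$, so that $b=\sigma k$. The frequencies are taken to be distinct. After a change of frame and of time unit, $\sum_i\omega_i=0$ and $|\omega_i|\le1$. Angular brackets denote averages over nodes, and
\begin{align}
m=\langle|\omega|\rangle .
\end{align}
In statements about $N\to\infty$ we assume that the empirical frequency distribution converges to a density $g$ that is positive on $(-1,1)$, and $m$ denotes the limiting value. For the uniform distribution $m=1/2$.

Synchrony is measured by $r(t)=|\langle e^{i\phi(t)}\rangle|$ and by its time average $\overline r=\limsup_{T\to\infty}T^{-1}\int_0^Tr\,dt$. We call $w_{ij}\sin(\phi_i-\phi_j)$ the current from $i$ to $j$. A state is locked if the net current out of every node $i$ equals $\omega_i$, which requires $b\ge m$ \cite{MT}. It is cohesive if no linked phases differ by more than $\pi/2$ on the circle. If these differences are strictly below $\pi/2$ and the network is connected, the Jacobian is minus a connected graph Laplacian. A locked state of this kind is therefore asymptotically stable up to a common rotation \cite{DB}, and we call it stable.

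Let $R_N(b)$ be the supremum, over all networks of budget at most $b$, of the essential supremum of $\overline r$ over initial phases. This is the best synchrony obtainable from a set of initial conditions of positive measure, whether the motion is locked or not. We prove three statements.

(A) \emph{If $b>4m$, then for large $N$ there is a tree of budget at most $b$ that has a stable state with $r\ge1-8/N$. Conversely, for every $N$, every network and almost every initial condition,}
\begin{align}
\label{converse}
b\ge 4m-65\sqrt{1-\overline r}.
\end{align}
\emph{Hence $R_N(b)\to1$ for $b>4m$, while $\limsup_N R_N(b)<1$ for $b<4m$.}

(B) \emph{For $x\ge0$ with fractional part $y$ let}
\begin{align}
\label{K}
K(x)=2+4\lfloor x\rfloor+\frac{4y}{\cos(\frac12\arcsin y)}<4x+3.66 .
\end{align}
\emph{Fix $\sigma>0$ and $k>\int K(|\omega|/\sigma)g(\omega)d\omega$. Then there are connected simple graphs with $\lfloor kN/2\rfloor$ links that have stable states with $r\to1$ as $N\to\infty$.}

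By (\ref{converse}) this is impossible for $k<4m/\sigma$. The critical mean degree thus lies between $4m/\sigma$ and $4m/\sigma+3.66$ for every $\sigma$.

For the third statement, a plan is a measure $\Pi$ on $(x,y,\alpha,\beta)\in[0,1]^2\times[0,\pi]^2$ whose marginals in $x$ and $y$ are $xg(x)dx$ and $yg(-y)dy$. Its total mass is $m/2$. Put
\begin{align}
c(\gamma)=\min\Big\{4,\ \frac{1}{\sin\min(\gamma,\pi/2)}\Big\}.
\end{align}

(C) \emph{For every $b>m$, the supremum of $r$ over all cohesive locked states of all networks of budget at most $b$ converges as $N\to\infty$ to $R_{\rm c}(b)$, where}
\begin{align}
\label{transport}
1-R_{\rm c}(b)=\min_\Pi\int\Big[\frac{1-\cos\alpha}{x}+\frac{1-\cos\beta}{y}\Big]d\Pi
\end{align}
\emph{and the minimum is over plans with $2\int c(\alpha+\beta)\,d\Pi\le b$.}

The mechanism is easiest to see in the tree of statement (A). Fix $n\ge4$ and $0<\Delta<\pi/2$. Choose $n-1$ oscillators as hubs, among them one of each sign and the one with $\omega_i=0$ if it exists. Join them in a chain $h_1,\dots,h_{n-1}$ in order of decreasing frequency. Attach every other oscillator as a leaf, to $h_1$ if $\omega_i>0$ and to $h_{n-1}$ if $\omega_i<0$.

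On a tree the locking condition fixes all currents. A leaf link carries $|\omega_i|$. A chain link carries the sum of the frequencies upstream of it, which is positive and at most $Nm/2$. Give each link a weight equal to its current divided by $\sin\Delta$. The state in which the phase drops by $\Delta$ along every link is then locked and stable, and the budget obeys
\begin{align}
\label{treebudget}
b\le \frac{nm}{\sin\Delta}.
\end{align}
The positive leaves share one phase and the negative leaves another, which is smaller by $n\Delta$.

For $n=5$ and $\Delta=2\pi/5$ all leaves coincide, and the four hubs occupy the other fifth roots of unity. Thus $r=1-5/N$ exactly, at $b<5.26\,m$. For $n=4$ and $\Delta=\pi/2-\eta$ we get
\begin{align}
b\le\frac{4m}{\cos\eta},\qquad r\ge\cos2\eta-\frac6N .
\end{align}
The choice $\eta=N^{-1/2}$ proves the first half of (A).

For a comparison with Eq.~(\ref{MTlaw}), take uniform frequencies. The pairing of Ref.~\cite{MT} is then $\nu=-\sqrt{1-\omega^2}$, so $\chi\ge2^{-7/6}$. At $b=2.63$, Eq.~(\ref{MTlaw}) gives $1-r>0.003$ however large the population. The tree with $n=5$ fits this budget and has $1-r=5/N$, which is smaller for $N\ge1700$.

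The winding need not be prepared by hand. Let $n=4$, let the frequencies be symmetric about zero, and let $\omega_{h_2}=0$ and $\omega_{h_3}=-\omega_{h_1}$. An odd number of evenly spaced frequencies is an example. Start from $\phi_i(0)=0$, the initial condition used for the optimization in Ref.~\cite{Brede}. By symmetry $\phi_{h_2}$ stays zero. The velocities $v_i=\dot\phi_i$ obey
\begin{align}
\dot v_i=\sum_jw_{ij}\cos(\phi_i-\phi_j)(v_j-v_i),\quad v_i(0)=\omega_i .
\end{align}
On the positive half of the tree they therefore remain non-negative as long as all drops are below $\pi/2$ in magnitude. Each current there equals its locked value minus the sum of the upstream velocities, so no drop exceeds $\Delta$. In particular $0\le\phi_{h_1}\le\Delta$, and since the leaf phases are non-negative, no drop is below $-\Delta$. These bounds thus persist for all times. The phases are monotone and bounded, so they converge to a locked state with drops in $[-\Delta,\Delta]$. The only such state is the one constructed above.

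We now turn to the converse (\ref{converse}), which has to cover drifting and chaotic motion as well. Put $\epsilon=1-\overline r$. Overlines denote time averages along a sequence $T\to\infty$ that realizes $\overline r$ and along which the finitely many other averages used below converge. Let $\theta_i\in(-\pi,\pi]$ be the phase $\phi_i$ measured from the mean phase, which is chosen arbitrarily when $r=0$. Then $r=\langle\cos\theta\rangle$, and $\theta^2\le\frac{\pi^2}{2}(1-\cos\theta)$ gives
\begin{align}
\label{theta}
\overline{\langle\theta^2\rangle}\le\pi^2\epsilon/2 .
\end{align}
Let $q_i=\omega_i-v_i$ be the net current out of node $i$, and let $C=\sum_{i<j}w_{ij}\cos(\phi_i-\phi_j)$. The proof rests on three observations.

First, a well synchronized population must carry almost the full currents. The function $C$ is bounded and $\dot C=-\sum_iv_iq_i$, so $\overline{\langle vq\rangle}=0$. It follows that
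\begin{align}
\label{energy}
E:=\overline{\langle v^2\rangle}=\overline{\langle\omega v\rangle},\qquad \overline{\langle q^2\rangle}=\langle\omega^2\rangle-E\le1 .
\end{align}
Moreover $(v_i-v_j)\cos(\phi_i-\phi_j)$ is the derivative of a bounded function and averages to zero. With $\langle\omega\rangle=0$ this gives
\begin{align}
E=\frac{1}{2N^2}\sum_{i,j}(\omega_i-\omega_j)\overline{(v_i-v_j)[1-\cos(\phi_i-\phi_j)]}.
\end{align}
Here $|\omega_i-\omega_j|\le2$. The mean of $(v_i-v_j)^2$ over pairs is $2\langle v^2\rangle$, because $\langle v\rangle=0$. The mean of $[1-\cos(\phi_i-\phi_j)]^2$ is at most $2(1-r^2)\le4(1-r)$. The Cauchy--Schwarz inequality yields $E\le\sqrt{2E}\sqrt{4\epsilon}$, that is, $E\le8\epsilon$. Therefore
\begin{align}
\label{current}
\overline{\langle|q|\rangle}\ge m-\sqrt{8\epsilon}.
\end{align}

Second, $\overline C\ge0$ for almost every initial condition, by a standard volume argument. The vector field (\ref{Kuram}) has divergence $-2C$, so its time-$T$ map has the Jacobian determinant $J_T=\exp(-2\int_0^TC\,dt)$. This map is a diffeomorphism of the torus, so the mean of $J_T$ over initial conditions is one. The fraction of initial conditions with $J_T>T^2$ is thus at most $T^{-2}$. By the Borel--Cantelli lemma, almost every initial condition has $J_T\le T^2$ for all large integers $T$. Since $C$ is bounded, the claim follows.

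Third, it is expensive to pass current between nearly equal phases. Fix an instant. Orient each link $e$ that carries current along that current, and let $\Delta_e\in(0,\pi)$ be its phase drop. Define
\begin{align}
\kappa(\Delta)=\frac{1-\frac2\pi\cos\Delta}{\sin\Delta}.
\end{align}
The function $\Delta\sin\Delta+\cos\Delta$ has derivative $\Delta\cos\Delta$, so its maximum on $[0,\pi]$ is $\pi/2$. Together with $1-2/\pi>1/3$ this gives
\begin{align}
\label{kappa}
\kappa(\Delta)\ge\frac{2\Delta}{\pi},\qquad\kappa(\Delta)\ge\frac{1}{3\Delta}.
\end{align}

By the flow decomposition theorem \cite{AMO}, the currents are a sum of positive currents on directed cycles and of positive currents $f_P$ on directed paths $P$. Each path runs from a node with $q_i>0$ to a node with $q_j<0$, and the paths with an end at $i$ carry $|q_i|$ in total. Consider a path from $i$ to $j$ and put $\gamma=|\theta_i|+|\theta_j|$. Its total drop $D=\sum_{e\in P}\Delta_e$ is positive and equals $\theta_i-\theta_j$ modulo $2\pi$. Hence
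\begin{align}
\label{dichotomy}
D\le\gamma\qquad\text{or}\qquad D\ge2\pi-\gamma .
\end{align}
By (\ref{kappa}), $\sum_{e\in P}\kappa(\Delta_e)$ is at least $1/(3\gamma)$ in the first case and at least $4-2\gamma/\pi$ in the second. Both are at least $4-12\gamma$.

Now sum $w_{ij}[1-\frac2\pi\cos(\phi_i-\phi_j)]$ over all links. A link that carries current contributes this current times $\kappa(\Delta_e)$. Cycles and links without current contribute non-negative amounts. Thus, at every instant,
\begin{align}
\frac{Nb}{2}-\frac2\pi C&\ge\sum_Pf_P\sum_{e\in P}\kappa(\Delta_e)\nonumber\\
&\ge\sum_i|q_i|\,(2-12|\theta_i|).
\end{align}
We average over time and use $\overline C\ge0$, the Cauchy--Schwarz inequality and Eqs.~(\ref{theta}), (\ref{energy}) and (\ref{current}). The result is
\begin{align}
b\ge4m-4\sqrt{8\epsilon}-24\pi\sqrt{\epsilon/2}\ge4m-65\sqrt\epsilon ,
\end{align}
which completes the proof of (A). The second observation cannot be dispensed with. The tree with $n=3$ and $\Delta=2\pi/3$ has a locked state with $r=1-3/N$ at $b\le2\sqrt3\,m<4m$, but this state is unstable.

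Next we prove (B). A link can now carry a current of at most $\sigma$, so each hub is replaced by a layer of order $\sqrt N$ hubs. We first build a graph with trial phases $\theta^0$ that are almost locked, and then show that a stable state lies nearby. In this part phases are treated as real numbers. Fix a small $\eta>0$, put $\Delta=\pi/2-\eta$, and fix an integer $Q\ge2$. Implied constants may depend on $\eta$, $Q$, $\sigma$, $k$ and $g$, but not on $N$.

There is a central layer of $p=\lceil\sqrt{kN}\rceil+1$ hubs at phase zero. We describe how positive frequencies are connected to it. Negative frequencies are treated in the same way, with their own layers and with all phases reversed in sign. Write
\begin{align}
\omega_i/\sigma=\ell_i\sin\Delta+\sin a_i ,
\end{align}
with an integer $\ell_i\ge0$ and $0<a_i\le\Delta$. Let $a_i'$ be $a_i$ rounded up to a multiple of $\Delta/Q$. Oscillator $i$ gets $\ell_i$ links to a layer $L_0$ at phase $\Delta$, and one link to a layer $L(a_i')$ at phase $2\Delta-a_i'$. Its own phase is $2\Delta-t_i$, where $t_i\in[0,a_i'-a_i]$ is chosen so that it emits exactly the current $\omega_i$. This is possible because it emits at least $\omega_i$ for $t_i=0$ and at most $\omega_i$ for $t_i=a_i'-a_i$.

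Let $\Phi$ be the total current entering one of these layers, and omit layers that receive no links. If a frequency feeds a layer, so does an interval of slightly smaller frequencies. Links into $L_0$ carry at least $\sigma\sin(\Delta-\Delta/Q)$, and the link into $L(a_i')$ carries at least $\sigma\sin a_i$. Since $g$ is positive, every remaining $\Phi$ is of exact order $N$.

The layer $L_0$ gets $\lceil\Phi/(\sigma p\sin\Delta)\rceil$ hubs and is joined to the central layer by all possible links. The layer $L(a')$ gets $p$ hubs. It is completely joined to an intermediate layer of $\lceil\Phi/(\sigma p\sin d)\rceil$ hubs at phase $d=\Delta-a'/2$, which in turn is completely joined to the central layer. All layers have sizes of exact order $\sqrt N$. As hubs we take the oscillators of smallest $|\omega_i|$. They give up the links assigned to them above, which changes each $\Phi$ by $O(\sqrt N)$.

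The links from ordinary oscillators into a layer are sorted by current, keeping those of one oscillator together, and are dealt out cyclically to its hubs. For large $N$ this creates no double links. All hub degrees are $O(\sqrt N)$, and the currents received by two hubs of one layer differ by at most $\sigma$.

Consider the imbalances
\begin{align}
\rho_i=\omega_i-\sigma\sum_ja_{ij}\sin(\theta^0_i-\theta^0_j).
\end{align}
They vanish at ordinary oscillators. At non-central hubs they are $O(1)$ by the choice of the layer sizes. A central hub receives $\Phi/p+O(1)$ from each positive branch and passes $\Phi/p+O(1)$ to each negative one. These currents cancel up to $O(1)$ because $\sum_i\omega_i=0$. So $\rho_i=O(1)$ at all hubs.

Oscillator $i$ has $\ell_i+1$ links of its own. It sends at most $\sigma\ell_i\sin\Delta$ into $L_0$ and at most $\sigma\sin a_i'$ into $L(a_i')$. The number of links is therefore at most
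\begin{align}
\sum_i\Big[1+2\ell_i+\frac{2\sin a_i'}{\sin(\Delta-a_i'/2)}\Big]+O(\sqrt N).
\end{align}
As $\eta\to0$ and $Q\to\infty$, the bracket stays bounded and tends to $K(|\omega_i|/\sigma)/2$ for almost every frequency. For small $\eta$, large $Q$ and large $N$ we have thus used fewer than $\lfloor kN/2\rfloor$ links. The rest are placed inside the central layer, where there is room for them and where they do not affect $\rho$.

It remains to correct the trial phases. Let $S$ equal the sine on $[-\Delta-\eta/2,\Delta+\eta/2]$ and continue linearly outside, with slope $\sin(\eta/2)$. The equations $\omega_i=\sigma\sum_ja_{ij}S(\theta_i-\theta_j)$ have a solution $\theta$. Indeed, they describe the minimum of a convex function that is invariant under common shifts and grows quadratically in all other directions. By the mean value theorem, $\delta=\theta-\theta^0$ satisfies
\begin{align}
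\sum_j\tilde w_{ij}(\delta_i-\delta_j)=\rho_i ,
\end{align}
where $\sigma\sin(\eta/2)\le\tilde w_{ij}\le\sigma$ on links and $\tilde w_{ij}=0$ otherwise. At an ordinary oscillator, $\delta_i$ is a weighted mean of values at hubs. The maximum of $\delta$ is thus attained at a hub. The non-negative numbers $u_i=\max\delta-\delta_i$ obey
\begin{align}
\sum_j\tilde w_{ij}u_j=\rho_i+u_i\sum_j\tilde w_{ij}.
\end{align}
If $u_i=O(N^{-1/2})$ at a hub, the right side is $O(1)$. The mean of $u$ over each adjacent layer is then $O(N^{-1/2})$, and so that layer again contains a hub with $u=O(N^{-1/2})$.

Start from a hub with $u=0$. One or two such steps show that the mean of $\delta$ over the central layer is within $O(N^{-1/2})$ of $\max\delta$. The same argument applies to $\min\delta$. Hence $\delta$ is constant up to $O(N^{-1/2})$. For large $N$ all drops of $\theta$ lie in the range where $S$ is the sine, so $\theta$ is a stable state of Eq.~(\ref{Kuram}). All ordinary oscillators have trial phases within $2\eta+\Delta/Q$ of $\pm\pi$, and therefore
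\begin{align}
r\ge\cos(2\eta+\Delta/Q)-O(N^{-1/2}).
\end{align}
Letting $\eta\to0$ and $Q\to\infty$ slowly with $N$ proves (B).

As an example, take uniform frequencies and $k=3.5$, as in Ref.~\cite{Brede}. For $\sigma\ge1.5$ one has $K(x)\le2+4.29x$ on the relevant range $x\le2/3$, so the integral in (B) is at most $3.43$. The optimal order parameter therefore tends to one at every fixed $\sigma\ge1.5$. By (\ref{converse}) it does not for $\sigma<4/7$.

We proceed to (C), which describes the approach to the threshold. Take a cohesive locked state, measure the phases $\theta_i$ from the mean phase again, and decompose the currents as before, now with $q_i=\omega_i$. A path $P$ uses the weight $f_P\sum_{e\in P}1/\sin\Delta_e$, and we claim that this is at least $f_Pc(\gamma)$. For $\gamma\ge\pi/2$ this is trivial. For $\gamma<\pi/2$ we use (\ref{dichotomy}). Either every drop on $P$ is at most $\gamma$, or $D>3\pi/2$ and $P$ has at least four links. The claim holds in both cases.

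To a path from $i$ to $j$ assign the mass $f_P/N$ at the point $(\omega_i,|\omega_j|,|\theta_i|,|\theta_j|)$. This is a plan for the empirical frequency distribution, and it obeys the budget constraint. Its value in (\ref{transport}) is at most $\langle1-\cos\theta\rangle=1-r$. These plans live on a compact set, $c$ is continuous, and the integrand of (\ref{transport}) is lower semicontinuous with the convention $0/0=0$. Passing to weak limits shows that asymptotically no cohesive states beat $R_{\rm c}(b)$. The same compactness shows that the minimum is attained.

Conversely, take an optimal plan. Mix in a little of a plan with $\alpha=\beta=\pi/4$, whose budget is $m$, so that the constraint becomes strict. Reduce angles with $\alpha+\beta>\pi/2$ to the sum $\pi/2$, round all non-zero angles strictly downwards to a fine grid, and set $\alpha=\beta=0$ wherever $c=4$. At an arbitrarily small loss the budget stays below $b$, and $(\alpha,\beta)$ takes finitely many values. Each value is either $(0,0)$, or has $0<\alpha+\beta<\pi/2$ and $c=1/\sin(\alpha+\beta)$.

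Divide the oscillators in each small frequency interval among these values, in the proportions given by the plan. For each value, the currents to be emitted and absorbed then agree up to $o(N)$. For $(\alpha,\beta)\ne(0,0)$, put the positive oscillators at phase $\alpha$ and the negative ones at $-\beta$, and link them directly. This takes the weight $1/\sin(\alpha+\beta)$ per unit current. For $(0,0)$, use the chain of three hubs with a small $\eta$, rotated so that its leaves sit at $\mp2\eta$. This takes $4/\cos\eta$ per unit current.

The remaining imbalances sum to zero and have total size $o(N)$. To carry them, add a ring of eight more hubs at the multiples of $\pi/4$. Every node has a ring hub ahead of it and one behind it, each at a distance between $\pi/8$ and $3\pi/8$. Current can thus be sent from any node to any other at a bounded weight per unit. An arbitrarily small current from each node around the ring and back makes the network connected. We obtain a stable state within the budget, and $r\ge\langle\cos\theta\rangle$ is asymptotically as close to $R_{\rm c}(b)$ as we wish. This proves (C).

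Without the cap at $4$ in $c$, Eq.~(\ref{transport}) asks for the best direct pairing of opposite frequencies, which is the problem treated in Ref.~\cite{MT}. The cap adds the option of winding, and it changes the approach to perfect synchrony. Let
\begin{align}
\lambda=\min_{\arcsin\frac14<\gamma\le\frac\pi2}\frac{2-2\cos(\gamma/2)}{4-1/\sin\gamma}\approx0.0276 .
\end{align}
Since $x,y\le1$, convexity and monotonicity of $1-\cos$ show that the integrand in (\ref{transport}) is at least $\lambda[4-c(\alpha+\beta)]$. Every cohesive locked state, for any $N$, therefore has $1-r\ge\lambda(4m-b)/2$. Close to threshold this bound is attained to leading order. One pairs only the frequencies closest to $\pm1$ directly, with $\alpha=\beta$ and the minimizing $\gamma$, and lets all other currents wind. Thus
\begin{align}
1-R_{\rm c}(b)\sim\frac\lambda2\,(4m-b)\qquad\text{as } b\uparrow4m ,
\end{align}
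and $R_{\rm c}=1$ for $b\ge4m$. The $b^{-2}$ tail of Eq.~(\ref{MTlaw}) is replaced by a transition at finite coupling.

These results also show how far rules (i) and (ii) reach. In our trees at most one link joins frequencies of opposite sign. In the graphs of (B) every link touches a hub, and the hub frequencies tend to zero. The correlation coefficient of Ref.~\cite{Brede}, $c_\omega=\sum a_{ij}\omega_i\omega_j/\sum a_{ij}\omega_i^2$, then tends to zero, and the largest degrees belong to the smallest frequency magnitudes. Neither rule is thus needed for asymptotic optimality, although (ii) survives among the ordinary oscillators.

What is needed is strong heterogeneity. Let $s_i=\sum_jw_{ij}$, which is $\sigma$ times the degree in the unweighted case. From $|\sin(\theta_i-\theta_j)|\le|\theta_i|+|\theta_j|$ we get $\langle|q|\rangle\le2\langle s|\theta|\rangle$. Equations (\ref{theta}) and (\ref{current}) then give, for every trajectory,
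\begin{align}
1-\overline r\ge\frac{m^2}{\big(\sqrt8+\pi\sqrt{2\langle s^2\rangle}\big)^2}.
\end{align}
At a fixed budget, $\overline r\to1$ forces the variance of the $s_i$ to diverge.

Two limitations should be noted. The hubs are themselves out of phase, so winding pays only in large populations. Our results do not conflict with numerical optima found for small $N$, or for very large $b$ at fixed $N$. Further, our states attract open sets of initial conditions, and in the symmetric case the tree with $n=4$ reaches its state from the in-phase start. We have not shown that they are reached from uniformly random phases.

In summary, we have shown that large networks of non-identical Kuramoto oscillators can be perfectly synchronized with a finite coupling per node, and that the threshold is exactly $4\langle|\omega|\rangle$. The factor four counts the links needed to wind the phase once around the circle without losing stability. The same mechanism works in unweighted graphs with a fixed number of links, where it determines the critical mean degree up to an additive constant. Below the threshold, the best cohesive states solve a transport problem in which direct pairing competes with winding. The exact critical mean degree, and the coupling needed for perfect synchrony from random initial phases, remain open.

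\end{document}
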